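# A short proof of Kato's square root property for the generalized Stokes operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haardt and Tolksdorf proved that the Stokes operator $A$ on $\mathbb R^d$ with bounded measurable complex coefficients satisfies $\|A^{1/2}u\|\simeq\|\nabla u\|$. We give a short proof. On each cube we project the constant matrices orthogonally onto the gradients of local solutions. These spaces are nested under restriction, so the Carleson estimate at the heart of the problem follows from Pythagoras' theorem and a telescoping sum. The proof needs no off-diagonal estimates, no pressure and no stopping time, and it uses no earlier case of Kato's conjecture.

## 1. Introduction

Let $d\ge2$. Let $H=L^2_\sigma(\mathbb R^d)$ and $V=H^1_\sigma(\mathbb R^d)$ be the spaces of divergence-free fields in $L^2(\mathbb R^d;\mathbb C^d)$ and $H^1(\mathbb R^d;\mathbb C^d)$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ inner product and norm, and $(\nabla u)_{jk}=\partial_ju_k$. For $\mu\in L^\infty(\mathbb R^d;\mathcal L(\mathbb C^{d\times d}))$ put $\mathfrak a(u,v)=\langle\mu\nabla u,\nabla v\rangle$. Assume that, for some $\mu_\bullet,\mu^\bullet>0$,

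$$
\|\mu\|_\infty\le\mu^\bullet,\qquad \operatorname{Re}\mathfrak a(u,u)\ge\mu_\bullet\|\nabla u\|^2\quad(u\in V).\tag{1}
$$

The *generalized Stokes operator* $A$ is the operator in $H$ associated with the form $\mathfrak a$ on $V$. Formally, $Au=-\operatorname{div}(\mu\nabla u)+\nabla p$ with $\operatorname{div}u=0$.

**Theorem 1.** *Assume (1) and let $\kappa=\mu^\bullet/\mu_\bullet$. Then $D(A^{1/2})=V$, and*

$$
C_d^{-1}\kappa^{-9/2}\sqrt{\mu^\bullet}\,\|\nabla u\|\le\|A^{1/2}u\|\le C_d\,\kappa^{7/2}\sqrt{\mu^\bullet}\,\|\nabla u\|\qquad(u\in V),
$$

*where $C_d$ depends only on $d$.*

### Previous results

Kato's conjecture for elliptic operators was proved by Auscher, Hofmann, Lacey, McIntosh and Tchamitchian [2], and for systems in [3]. Streamlined versions of that argument are in [4, 7].

The Stokes case is due to Haardt and Tolksdorf [10, Theorem 1.2]. They assume coercivity on all of $H^1(\mathbb R^d;\mathbb C^d)$ and obtain an unspecified constant $C(d,\mu_\bullet,\mu^\bullet)$. Their proof, the only one we know of, follows the scheme of [2]. The pressure makes $A$ nonlocal, so they first derive off-diagonal estimates of polynomial order from Tolksdorf's nonlocal Caccioppoli inequality [14]. Haardt has since sharpened these estimates [8] and applied the same scheme to fractional operators [9].

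### What is new

The contribution is the proof. It replaces each of the three main parts of [10].

| In [10] | Here |
|---|---|
| Nonlocal Caccioppoli inequality, its iteration to off-diagonal estimates, extension of the resolvent family to $L^\infty$ | Not needed |
| Principal part approximation, through a fractional Poincaré inequality and three square function estimates | Poincaré's inequality and a partition of unity (Lemmas 3 and 4) |
| Decomposition into cones, $T(b)$ test functions with a Bogovskiĭ correction, stopping time, John–Nirenberg lemma | Pythagoras' theorem and a telescoping sum (Lemma 2) |

The statement also improves slightly: coercivity is required only on divergence-free fields, and the dependence on $\kappa$ is explicit. We do not claim that the exponents are sharp.

Several ideas come from elsewhere. Quadratic quantities that are built from local solutions and are monotone under subdivision are a basic tool of quantitative homogenization; see Armstrong, Kuusi and Mourrat [1]. Lemma 3 is a form of their multiscale Poincaré inequality. The fields $g_Q$ below are a higher-dimensional analogue of the adapted martingale of Coifman, Jones and Semmes [5]. Estimate (10) is an analogue of Dorronsoro's theorem [6], with solutions in place of affine functions. The final passage from a square function estimate to the theorem is the standard one, as in [10, Section 3].

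## 2. Conventions and standard facts

Dividing $\mu$ by $\mu^\bullet$, we assume that $\mu^\bullet=1$ and $\mu_\bullet=1/\kappa$, where $\kappa\ge1$. Constants implicit in $\lesssim$ depend only on $d$.

Cubes are open and parallel to the axes, with arbitrary position and side length $\ell(Q)$. Bisecting $Q$ gives its $2^d$ *children*, and $\sum_{Q'}$ always denotes the sum over the children $Q'$ of $Q$. Let $\mathcal D_k(Q)$ be the set of descendants of $Q$ of generation $k$, with $\mathcal D_0(Q)=\{Q\}$, and let $\mathcal D(Q)=\bigcup_{k\ge0}\mathcal D_k(Q)$. We write $\langle\cdot,\cdot\rangle_Q$ and $\|\cdot\|_Q$ for the inner product and norm of $L^2(Q)$, and $(f)_Q$ for the mean of $f$ over $Q$. Matrices carry the Euclidean inner product $e\cdot\overline{e'}$.

The Leray projection $\mathbb P$ onto $H$ is the Fourier multiplier $I-\xi\xi^\top/|\xi|^2$. For $\varphi\in L^2$ put

$$
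\|\varphi\|_{-1}=\big\||\xi|^{-1}\widehat\varphi\big\|=\sup\{|\langle\zeta,\varphi\rangle|:\zeta\in H^1,\ \|\nabla\zeta\|\le1\}\in[0,\infty].
$$

Besides the Lax–Milgram lemma and Poincaré's inequality, we use three textbook facts. All three are also used in [10].

**(F1) Forms** [12, §V.3.11 and §VI.2.1]. The operator $A$ is m-accretive, and it is injective by (1). Its domain is dense in $V$ and is a core for $A^{1/2}$. Its adjoint is the generalized Stokes operator with coefficients $\mu^*$, which also satisfy (1), and $(A^*)^{1/2}=(A^{1/2})^*$. In particular, $\mathfrak a(v,\varphi)=\langle v,A^*\varphi\rangle$ for $v\in V$ and $\varphi\in D(A^*)$.

**(F2) McIntosh's quadratic estimate** ([13]; [11, Theorems 7.1.7 and 7.3.1]). Let $\psi(z)=z^{3/2}(1+z)^{-2}$. For every injective m-accretive operator $T$ in a Hilbert space and every vector $w$,

$$
\|w\|^2\le C\int_0^\infty\|\psi(t^2T)w\|^2\,\frac{dt}t .
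$$

The constant is absolute, because this class of operators is closed under direct sums.

**(F3) Dyadic Carleson embedding.** Let $P$ be a cube. Suppose that numbers $\alpha_Q\ge0$ satisfy $\sum_{Q\in\mathcal D(R)}\alpha_Q\le M|R|$ for all $R\in\mathcal D(P)$. Then

$$
\sum_{Q\in\mathcal D(P)}\alpha_Q|(f)_Q|^2\le4M\|f\|_P^2\qquad(f\in L^2(P)).
$$

Indeed, the sum of $\alpha_Q$ over the cubes with $|(f)_Q|>\tau$ is at most $M|\{f^*>\tau\}|$, where $f^*$ is the dyadic maximal function on $P$. Integrate against $2\tau\,d\tau$ and use Doob's inequality $\|f^*\|_P\le2\|f\|_P$.

## 3. Approximation by local solutions

Let $E\subset\mathbb C^{d\times d}$ be the space of trace-free matrices. For a cube $Q$, let $V_Q$ consist of the $\varphi\in V$ that vanish almost everywhere outside $Q$. Call $h\in H^1(Q;\mathbb C^d)$ a *solution in $Q$* if

$$
\operatorname{div}h=0\qquad\text{and}\qquad\langle\mu\nabla h,\nabla\varphi\rangle_Q=0\quad(\varphi\in V_Q).
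$$

Let $\mathcal G(Q)$ be the space of gradients of solutions in $Q$. By Poincaré's inequality it is a closed subspace of $L^2(Q;E)$. It has the following two properties.

**(a)** If $Q'$ is a child of $Q$, then restriction maps $\mathcal G(Q)$ into $\mathcal G(Q')$.

**(b)** For each $e\in E$ there is $G\in\mathcal G(Q)$ with $(G)_Q=e$ and $\|G\|_Q\le2\kappa|e||Q|^{1/2}$.

Property (a) holds because $V_{Q'}\subset V_Q$. For (b), the Lax–Milgram lemma gives $w\in V_Q$ with $\mathfrak a(w,\varphi)=-\langle\mu e,\nabla\varphi\rangle_Q$ for all $\varphi\in V_Q$, and $\|\nabla w\|\le\kappa|e||Q|^{1/2}$. Then $e^\top x+w$ is a solution in $Q$. Since $(\nabla w)_Q=0$, its gradient $G=e+\nabla w$ is as required.

For $e\in E$, let $b_Qe$ be the **orthogonal projection of the constant function $e$ onto $\mathcal G(Q)$**. Define a linear map $m_Q:E\to E$ by $m_Qe=(b_Qe)_Q$. Then

$$
|Q|\,m_Qe\cdot\overline{e'}=\langle b_Qe,e'\rangle_Q=\langle b_Qe,b_Qe'\rangle_Q,\tag{2}
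$$

so $m_Q$ is Hermitian and $0\le m_Q\le I$. With $G$ as in (b),

$$
|Q||e|^2=\langle e,G\rangle_Q=\langle b_Qe,G\rangle_Q\le2\kappa|e||Q|^{1/2}\|b_Qe\|_Q .
$$

Together with (2), this gives

$$
(2\kappa)^{-2}I\le m_Q\le I,\qquad\|b_Qm_Q^{-1}e\|_Q^2=|Q|\,e\cdot\overline{m_Q^{-1}e}\le4\kappa^2|Q||e|^2.\tag{3}
$$

Now fix $u\in V$ and put $f=\nabla u\in L^2(\mathbb R^d;E)$. For every cube $Q$ define

$$
g_Q=b_Q\,m_Q^{-1}(f)_Q\in\mathcal G(Q).
$$

By construction and (3),

$$
(g_Q)_Q=(f)_Q,\qquad\|g_Q\|_Q\le2\kappa\|f\|_Q.\tag{4}
$$

Let $h_Q$ be the solution in $Q$ with $\nabla h_Q=g_Q$ and $(h_Q)_Q=(u)_Q$. We measure two errors:

$$
\varepsilon(Q)^2=\sum_{Q'}\|g_{Q'}-g_Q\|_{Q'}^2,\qquad\rho(Q)=\frac{\|u-h_Q\|_Q}{\ell(Q)}.
$$

**Lemma 2.** *For every cube $P$,* $\ \sum_{Q\in\mathcal D(P)}\varepsilon(Q)^2\lesssim\kappa^6\|f\|_P^2$.

*Proof.* Let $Q'$ be a child of $Q$ and let $e\in E$. By (a), $b_{Q'}e-b_Qe$ lies in $\mathcal G(Q')$, so it is orthogonal in $L^2(Q')$ to $e-b_{Q'}e$. Also, $\|e-b_Qe\|_Q^2=|Q|(|e|^2-m_Qe\cdot\bar e)$ by (2). Pythagoras' theorem therefore gives

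$$
\sum_{Q'}\|b_{Q'}e-b_Qe\|_{Q'}^2=\|e-b_Qe\|_Q^2-\sum_{Q'}\|e-b_{Q'}e\|_{Q'}^2=S_Qe\cdot\bar e,\tag{5}
$$

where $S_Q=\sum_{Q'}|Q'|(m_{Q'}-m_Q)$. In particular $S_Q\ge0$. Hence $\operatorname{Tr}(m_QS_Q)\ge0$, where $\operatorname{Tr}$ is the trace of operators on $E$. Expanding the square, we get

$$
\begin{aligned}
\sum_{Q'}|Q'|\operatorname{Tr}\big[(m_{Q'}-m_Q)^2\big]
&=\sum_{Q'}|Q'|\operatorname{Tr}(m_{Q'}^2-m_Q^2)-2\operatorname{Tr}(m_QS_Q)\\
&\le\sum_{Q'}|Q'|\operatorname{Tr}(m_{Q'}^2-m_Q^2).
\end{aligned}\tag{6}
$$

Let $(e_n)$ be an orthonormal basis of $E$, and set

$$
\alpha_Q=\sum_{Q'}\sum_n\Big(\|(b_{Q'}-b_Q)e_n\|_{Q'}^2+|Q'|\,|(m_{Q'}-m_Q)e_n|^2\Big).
$$

Summing (5) over the basis and adding (6) yields

$$
\alpha_Q\le\sum_{Q'}B(Q')-B(Q),\qquad\text{where } B(Q)=|Q|\operatorname{Tr}(m_Q+m_Q^2).
$$

The right-hand side telescopes over generations, and $0\le B(Q)\le2d^2|Q|$. Thus

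$$
\sum_{Q\in\mathcal D(R)}\alpha_Q\le2d^2|R|\qquad\text{for every cube }R.\tag{7}
$$

Finally, let $\lambda=m_Q^{-1}(f)_Q$, so that $|\lambda|\le4\kappa^2|(f)_Q|$. On a child $Q'$ we have the identity

$$
g_{Q'}-g_Q=(b_{Q'}-b_Q)\lambda+b_{Q'}m_{Q'}^{-1}\big[(f)_{Q'}-(f)_Q-(m_{Q'}-m_Q)\lambda\big].
$$

By (3) it follows that

$$
\varepsilon(Q)^2\lesssim\kappa^6\alpha_Q|(f)_Q|^2+\kappa^2\sum_{Q'}|Q'|\,|(f)_{Q'}-(f)_Q|^2 .
$$

Sum over $Q\in\mathcal D(P)$. The first term is controlled by (7) and (F3). The second contributes at most $\kappa^2\|f\|_P^2$, by orthogonality of the dyadic martingale differences of $f$. ∎

**Lemma 3.** *For every cube $P$,* $\ \sum_{Q\in\mathcal D(P)}\rho(Q)^2\lesssim\sum_{Q\in\mathcal D(P)}\varepsilon(Q)^2$.

*Proof.* Fix $Q$ and let $z=u-h_Q$, which has mean zero on $Q$. There is $\Phi\in H^1(Q;\mathbb C^{d\times d})$ with

$$
\langle\nabla z,\Phi\rangle_Q=\|z\|_Q^2,\qquad\|\nabla\Phi\|_Q=\|z\|_Q.\tag{8}
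$$

To see this, rescale to $Q=(0,\pi)^d$. Expand each component of $z$ as $\sum_{n\in\mathbb N_0^d\setminus\{0\}}z_nc_n$, where $c_n(x)=\prod_j\cos(n_jx_j)$, and take $\sum_n|n|^{-2}z_n\nabla c_n$ as the corresponding column of $\Phi$. The first identity holds because $-\Delta c_n=|n|^2c_n$ and $c_n$ has zero normal derivative. The second holds because the Hessians $\nabla^2c_n$ are pairwise orthogonal, with norms $|n|^2\|c_n\|_Q$.

Suppose that $X\in L^2(Q;\mathbb C^{d\times d})$ has mean zero on every cube of $\mathcal D_k(Q)$. Subtracting from $\Phi$ its mean on each of these cubes and using Poincaré's inequality, we obtain

$$
|\langle X,\Phi\rangle_Q|\lesssim2^{-k}\ell(Q)\|X\|_Q\|z\|_Q.\tag{9}
$$

Let $g^k$ be the function on $Q$ that equals $g_R$ on each $R\in\mathcal D_k(Q)$. By (4), both $f-g^k$ and $g^{k+1}-g^k$ have mean zero on every cube of $\mathcal D_k(Q)$, and $\|f-g^k\|_Q$ is bounded in $k$. Insert

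$$
\nabla z=f-g^0=(f-g^n)+\sum_{k<n}(g^{k+1}-g^k)
$$

into (8), apply (9), and let $n\to\infty$. This gives $\rho(Q)\lesssim\sum_{k\ge0}2^{-k}\|g^{k+1}-g^k\|_Q$. By the Cauchy–Schwarz inequality,

$$
\rho(Q)^2\lesssim\sum_{k\ge0}2^{-k}\|g^{k+1}-g^k\|_Q^2=\sum_{R\in\mathcal D(Q)}\frac{\ell(R)}{\ell(Q)}\,\varepsilon(R)^2 .
$$

Now sum over $Q\in\mathcal D(P)$. For fixed $R$, the ratios $\ell(R)/\ell(Q)$ add up to at most $2$. ∎

Put $\delta(Q)=\varepsilon(Q)^2+\rho(Q)^2$. The two lemmas give

$$
\sum_{Q\in\mathcal D(P)}\delta(Q)\lesssim\kappa^6\|\nabla u\|_P^2\qquad\text{for every cube }P.\tag{10}
$$

## 4. Gluing the local solutions

A *grid of side $s$* is a family $\mathcal T=\{y+s(k+(0,1)^d):k\in\mathbb Z^d\}$, where $y\in\mathbb R^d$. Its *blocks* are the overlapping cubes $y+s(k+(0,2)^d)$, $k\in\mathbb Z^d$. The children of a block belong to $\mathcal T$. Sorted by the class of $k$ modulo $2\mathbb Z^d$, the blocks form $2^d$ grids of side $2s$. Put

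$$
\beta(\mathcal T)^2=\sum_{P\text{ a block of }\mathcal T}\delta(P),
$$

which is finite by (10).

**Lemma 4.** *Let $\mathcal T$ be a grid of side $s$, and let $\varphi\in D(A^*)$ satisfy $\|\varphi\|_{-1}<\infty$. Then*

$$
|\mathfrak a(u,\varphi)|\lesssim\beta(\mathcal T)\Big(s\|A^*\varphi\|+\|\nabla\varphi\|+s^{-1}\|\varphi\|+s^{-2}\|\varphi\|_{-1}\Big).
$$

*Proof.* Write $\beta=\beta(\mathcal T)$ and let $P$ run over the blocks. Every point lies in at most $2^d$ of them. Choose $\eta_P\in C_c^\infty(P)$ with $\sum_P\eta_P=1$ and $|\nabla^k\eta_P|\lesssim s^{-k}$ for $k=0,1,2$. Let $g$ equal $g_Q$ on each $Q\in\mathcal T$. Then $g\in L^2(\mathbb R^d;E)$ by (4), and

$$
\|g-g_P\|_P=\varepsilon(P)\qquad\text{for every block }P.\tag{11}
$$

*Step 1: replace $\nabla u$ by $g$.* Let $r=\sum_P\eta_P(u-h_P)$. Then

$$
\nabla r=\nabla u-g+W,\qquad W=\sum_P\big[\eta_P(g-g_P)+\nabla\eta_P\otimes(u-h_P)\big].
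$$

By (11) and the definition of $\rho$, we have $\|r\|\lesssim s\beta$ and $\|W\|\lesssim\beta$. In particular $r\in H^1$, so $\mathbb Pr\in V$. Since $\nabla u$ and $g$ are trace-free, $\operatorname{div}r=\operatorname{tr}W$. Plancherel's theorem then gives $\|\nabla(r-\mathbb Pr)\|=\|\operatorname{div}r\|\lesssim\beta$. Hence

$$
\|\nabla u-g-\nabla\mathbb Pr\|\lesssim\beta .
$$

Moreover, $|\mathfrak a(\mathbb Pr,\varphi)|=|\langle\mathbb Pr,A^*\varphi\rangle|\lesssim s\beta\|A^*\varphi\|$. Therefore

$$
|\mathfrak a(u,\varphi)-\langle\mu g,\nabla\varphi\rangle|\lesssim\beta\big(s\|A^*\varphi\|+\|\nabla\varphi\|\big).\tag{12}
$$

*Step 2: localize $\varphi$.* Define an antisymmetric matrix field $\Psi$ by

$$
\widehat\Psi_{jk}=-i|\xi|^{-2}(\xi_j\widehat\varphi_k-\xi_k\widehat\varphi_j).
$$

Then $|\widehat\Psi|\le2|\xi|^{-1}|\widehat\varphi|$, so $\Psi\in H^2$. Since $\operatorname{div}\varphi=0$, we have $\varphi=\operatorname{div}\Psi$, where $(\operatorname{div}\Psi)_k=\sum_j\partial_j\Psi_{jk}$.

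Set $\varphi_P=\operatorname{div}(\eta_P\Psi)$. By antisymmetry $\varphi_P$ is divergence-free, so $\varphi_P\in V_P$. Also $\sum_P\varphi_P=\varphi$, and the product rule gives

$$
\Big(\sum_P\|\nabla\varphi_P\|^2\Big)^{1/2}\lesssim\sum_{k=0}^2s^{k-2}\|\nabla^k\Psi\|\lesssim\|\nabla\varphi\|+s^{-1}\|\varphi\|+s^{-2}\|\varphi\|_{-1}.\tag{13}
$$

Because $g_P$ is the gradient of a solution in $P$, we have $\langle\mu g_P,\nabla\varphi_P\rangle_P=0$. So by (11),

$$
|\langle\mu g,\nabla\varphi\rangle|=\Big|\sum_P\langle\mu(g-g_P),\nabla\varphi_P\rangle_P\Big|\le\beta\Big(\sum_P\|\nabla\varphi_P\|^2\Big)^{1/2}.
$$

Together with (12) and (13), this proves the lemma. ∎

## 5. Proof of Theorem 1

For $t>0$ let $\Theta_t=t^3A^2(1+t^2A)^{-2}$, a bounded operator on $H$.

*Step 1: one scale.* We claim that every grid $\mathcal T$ of side $s$ satisfies

$$
\|\Theta_tu\|\lesssim\kappa^{1/2}\beta(\mathcal T)\qquad(s\le t\le2s).\tag{14}
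$$

Let $J=(1+t^2A^*)^{-1}$. By accretivity, $J$ and $1-J=t^2A^*J$ are contractions on $H$. By (1),

$$
\|\nabla Jw\|^2\le\kappa\operatorname{Re}\langle A^*Jw,Jw\rangle\le\kappa t^{-2}\|w\|^2\qquad(w\in H).
$$

Also $\|A^*v\|_{-1}\le\|\nabla v\|$ for $v\in D(A^*)$, because $|\langle\zeta,A^*v\rangle|=|\mathfrak a(\mathbb P\zeta,v)|\le\|\nabla\zeta\|\|\nabla v\|$ for $\zeta\in H^1$.

Given $w\in H$ with $\|w\|=1$, take $\varphi=tJ(1-J)w=t^3A^*J^2w\in D(A^*)$. Then $A^*\varphi=t^{-1}(1-J)^2w=\Theta_t^*w$, and the bounds above give

$$
t\|A^*\varphi\|\le1,\qquad\|\nabla\varphi\|\le\kappa^{1/2},\qquad t^{-1}\|\varphi\|\le1,\qquad t^{-2}\|\varphi\|_{-1}\le\kappa^{1/2}.
$$

Since $\mathfrak a(u,\varphi)=\langle u,A^*\varphi\rangle=\langle\Theta_tu,w\rangle$, Lemma 4 proves (14).

*Step 2: summing over scales.* Fix $n\in\mathbb N$ and any grid $\mathcal T_{-n}$ of side $2^{-n}$. Given a grid $\mathcal T_j$ of side $2^j$, its blocks form $2^d$ grids of side $2^{j+1}$. Let $\mathcal T_{j+1}$ be one of these on which the sum of $\delta$ is **largest**. Then

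$$
\beta(\mathcal T_j)^2\le2^d\sum_{Q\in\mathcal T_{j+1}}\delta(Q).
$$

The grids are nested: for $j\le n$, each cube of $\mathcal T_{j+1}$ lies in $\mathcal D(P)$ for exactly one $P\in\mathcal T_{n+1}$. So (14) and (10) give

$$
\int_{2^{-n}}^{2^{n+1}}\|\Theta_tu\|^2\,\frac{dt}t\lesssim\kappa\sum_{j=-n}^n\beta(\mathcal T_j)^2\lesssim\kappa\sum_{P\in\mathcal T_{n+1}}\sum_{Q\in\mathcal D(P)}\delta(Q)\lesssim\kappa^7\|\nabla u\|^2 .
$$

Letting $n\to\infty$, we obtain

$$
\int_0^\infty\|\Theta_tu\|^2\,\frac{dt}t\lesssim\kappa^7\|\nabla u\|^2\qquad(u\in V).\tag{15}
$$

*Step 3: conclusion.* For $u\in D(A)$ we have $\Theta_tu=\psi(t^2A)A^{1/2}u$. Hence (F2) and (15) give

$$
\|A^{1/2}u\|\lesssim\kappa^{7/2}\|\nabla u\| .
$$

Since $D(A)$ is dense in $V$ and $A^{1/2}$ is closed, $V\subset D(A^{1/2})$ and this bound holds on all of $V$. The same is true of $A^*$. Consequently, for $u\in D(A)$,

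$$
\kappa^{-1}\|\nabla u\|^2\le\operatorname{Re}\langle Au,u\rangle\le\|A^{1/2}u\|\,\|(A^*)^{1/2}u\|\lesssim\kappa^{7/2}\|A^{1/2}u\|\,\|\nabla u\| .
$$

Thus $\|\nabla u\|\lesssim\kappa^{9/2}\|A^{1/2}u\|$ on $D(A)$. Since $D(A)$ is a core for $A^{1/2}$ and $V$ is complete, $D(A^{1/2})\subset V$ and this bound holds on $D(A^{1/2})$. Undoing the normalization $\mu^\bullet=1$ gives the factor $\sqrt{\mu^\bullet}$ and completes the proof. ∎

**Remark.** The same argument proves the classical Kato estimate [2, 3] for second-order elliptic equations and systems on $\mathbb R^d$. Take $V=H^1$, drop the condition $\operatorname{div}h=0$, let $E$ be the full matrix space, replace $\mathbb P$ by the identity, and use $\varphi_P=\eta_P\varphi$ in Lemma 4.
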